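\documentclass{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\ad}{ad}

\newcommand{\calN}{\mathcal N}
\newcommand{\calS}{\mathcal S}
\newcommand{\gog}{\mathfrak g}
\newcommand{\gob}{\mathfrak b}
\newcommand{\got}{\mathfrak t}
\newcommand{\goi}{\mathfrak i}
\newcommand{\mk}{\Bbbk}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\setminus}{\smallsetminus}

\title[Borel orbits of height 2]{Borel orbits of height 2\\ and fixed points of affine involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

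\begin{document}

\begin{abstract}
Gandini, M\"oseneder Frajria and Papi expressed the dimensions and the closure order of the Borel orbits of nilpotent elements of height 2 through involutions in the affine Weyl group. We give a short proof of their theorem, uniform in the type of the group. Minimal parabolic subgroups reduce it to orbits whose closure is a linear subspace, and for these both assertions can be read off from one fixed point of the involution. An example in type $G_2$ shows that both assertions fail in height 3.
\end{abstract}

\maketitle

\section*{Introduction.}

Let $\gog$ be the Lie algebra of an almost simple group $G$, the ground field $\mk$ being algebraically closed of characteristic zero. The \textit{height} $\height(e)$ of an element $e$ of the nilpotent cone $\calN \subset \gog$ is the largest $n \geq 0$ with $\ad(e)^n \neq 0$. By work of Panyushev \cite{Pa1}, the $G$-orbits in
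$$
\calN_2 = \{e \in \calN \mid \height(e) \leq 2\}
$$
are spherical, so a Borel subgroup $B \subset G$ has only finitely many orbits in $\calN_2$. This note is about their dimensions and their closures.

Choose a maximal torus $T \subset B$, with root system $\Phi$, simple roots $\Delta$, highest root $\theta$ and root vectors $e_\beta \in \gog_\beta$. A set $S \subset \Phi$ is \textit{strongly orthogonal} if $\beta \pm \beta' \notin \Phi \cup \{0\}$ for any two distinct $\beta, \beta' \in S$. Let $\wh W$ be the affine Weyl group, with the length $\ell$ and the Bruhat order $\leq$ coming from the simple affine roots $\Delta \cup \{\delta - \theta\}$. A strongly orthogonal set gives a nilpotent element and an involution:
$$
e_S = \sum_{\beta \in S} e_\beta \in \calN, \qquad\qquad \sigma_{\wh S} = \prod_{\beta \in S} s_{\beta - \delta} \in \wh W.
$$
Gandini, M\"oseneder Frajria and Papi showed that each $B$-orbit in $\calN_2$ contains some $e_S$. Their main theorem \cite[Theorem 1]{GMP}, which we reprove, is the following.

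\begin{maintheorem}[see Theorem \ref{thm:main}] \label{thm:intro}
If $R, S \subset \Phi$ are strongly orthogonal and $e_R, e_S \in \calN_2$, then
$$
Be_R \subset \ol{Be_S} \iff \sigma_{\wh R} \leq \sigma_{\wh S},
\qquad \text{and} \qquad
\dim Be_S = \frac{\ell(\sigma_{\wh S}) + |S|}{2}.
$$
\end{maintheorem}

The proof in \cite{GMP}, the only earlier one that we know, uses the resolution $G \times_P \mathfrak a \to \ol{Ge_S}$, where $\mathfrak a$ is an abelian ideal of $\gob = \operatorname{Lie} B$. After a study of the orbits and fibers of this resolution, an induction in the style of Richardson and Springer \cite{RS} leads to the case $e_S \in \mathfrak a$. That case is supplied by the main theorem of \cite{GMMP}, which generalizes a conjecture of Panyushev \cite{Pa2} settled by Gandini and Maffei \cite{GM}. It requires a further induction, over a family of extensions of $B$ indexed by the minuscule elements of $\wh W$.

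We keep the Richardson--Springer step, but repeat it until $\sigma_{\wh S}$ has no descent left in $\Delta$. What remains can be done directly. Take a point $q$ of the fundamental alcove and let $x$ be the midpoint of $q$ and $\sigma_{\wh S}(q)$. Then $\ol{Be_S}$ is the sum of the root spaces $\gog_\gamma$ with $\gamma(x) \geq 1$. The dimension formula follows by counting the root hyperplanes that meet the two halves of the segment from $q$ to $\sigma_{\wh S}(q)$. The closure relations follow by comparing how far $\sigma_{\wh R}$ and $\sigma_{\wh S}$ move the point $x/2$. Thus we need neither the resolution, nor the theorem on abelian ideals, nor any classification of orbits. We rely only on the representation theory of $\mathfrak{sl}_2$, elementary properties of $\wh W$, and the closure relations of affine Schubert cells.

Several ingredients have appeared before. The statements of Section \ref{sec:parabolic} are in \cite{GMP}, and we prove them here from scratch. Lemma \ref{lem:displacement} is a form of the argument by which Kottwitz and Rapoport \cite[\S 11]{KR} show that admissible elements are permissible. Bender and Perrin \cite[\S 3.1]{BP} found, by inspection of cases, that the closure of a minimal $B$-orbit in a nilpotent orbit of height 2 is a vector space. The new point is the use of $x$, which describes this space uniformly and ties it to the length and the order of $\wh W$. For descriptions of the closure order in type $A$ in other terms, see Melnikov \cite{Me}, Boos and Reineke \cite{BR}, and Chaput, Fresse and Gobet \cite{CFG}.

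Section \ref{sec:prelim} collects the standard facts that we use. Section \ref{sec:parabolic} contains the easy implication and the inductive step, and Section \ref{sec:base} the base of the induction. In Section \ref{sec:order} we deduce Theorem \ref{thm:intro} and show that it does not extend to height 3.

\section{Notation and preliminaries.} \label{sec:prelim}

Only the adjoint action matters, so we take $G$ simply connected. Write $W$ for the Weyl group, $\Phi^+$ for the positive roots and $\got$ for the Lie algebra of $T$. Complete each $e_\beta$ to an $\mathfrak{sl}_2$-triple $\{e_\beta, h_\beta, f_\beta\}$, where $h_\beta$ is the coroot, and let $G_\beta \simeq \mathrm{SL}_2$ be the corresponding subgroup. For $\alpha \in \Delta$, let $P_\alpha$ be the parabolic subgroup with Lie algebra $\gob \oplus \mk f_\alpha$. As the characteristic is zero, the orbit of $e \in \gog$ under a closed subgroup $H \subset G$ has dimension $\dim\, [\operatorname{Lie} H, e]$.

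\subsection{The affine Weyl group.}
Let $V$ be the coroot lattice tensored with $\mathbb R$. We view the affine root $\gamma + n\delta$ (with $\gamma \in \Phi$, $n \in \mathbb Z$) as the function $x \mapsto \gamma(x) + n$ on $V$. Its zero set is a \textit{root hyperplane}, and $s_{\gamma + n\delta}$ is the orthogonal reflection in it. The group $\wh W$ acts on affine roots by $w(a) = a \circ w^{-1}$. An affine root is positive exactly when it is positive on the fundamental alcove
$$
A = \{x \in V \mid 0 < \gamma(x) < 1 \text{ for all } \gamma \in \Phi^+\}.
$$
We use the following facts; see \cite[Chapters 4 and 5]{Hu} for the first, and the lifting property \cite[Proposition 2.2.7]{BB} for the second.
\begin{itemize}
\item[(W1)] The length $\ell(w)$ is the number of root hyperplanes separating $A$ from $wA$. A reflection $t$ satisfies $tw < w$ exactly when its hyperplane is one of these, and such relations generate the Bruhat order. For $\alpha \in \Delta$ we have $s_\alpha w < w$ if and only if $w^{-1}(\alpha) < 0$, and $ws_\alpha < w$ if and only if $w(\alpha) < 0$.
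\item[(W2)] For $\alpha \in \Delta$, the maps $w \mapsto \min(w, s_\alpha w)$ and $w \mapsto \min(w, ws_\alpha)$ preserve the relation $\leq$.
\end{itemize}
Let $\pi_\alpha$ be the first map in (W2) followed by the second. It preserves $\leq$. Since $s_\alpha$ permutes the negative affine roots other than $-\alpha$, for $\sigma^2 = 1$ we get
\begin{equation} \label{eq:pi}
\pi_\alpha(\sigma) =
\begin{cases}
\sigma & \text{if } \sigma(\alpha) > 0, \\
s_\alpha \sigma s_\alpha, \text{ of length } \ell(\sigma) - 2, & \text{if } \sigma(\alpha) < 0 \text{ and } \sigma(\alpha) \neq -\alpha, \\
s_\alpha \sigma, \text{ of length } \ell(\sigma) - 1, & \text{if } \sigma(\alpha) = -\alpha.
\end{cases}
\end{equation}

We measure distances in $V$ with the norm
$$
\|x\| = \max_{\gamma \in \Phi} \gamma(x).
$$
It is $W$-invariant, so $\wh W$ acts by isometries.

\begin{lemma}[cf.\ {\cite[\S 11]{KR}}] \label{lem:displacement}
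If $v \leq w$ in $\wh W$ and $p \in A$, then $\|vp - p\| \leq \|wp - p\|$.
\end{lemma}

\begin{proof}
By (W1) we may assume that $v = tw$, where the reflection $t$ fixes a point $m$ of the segment $[p, wp]$. Then
\[
\|vp - p\| \leq \|twp - m\| + \|m - p\| = \|wp - m\| + \|m - p\| = \|wp - p\|. \qedhere
\]
\end{proof}

\subsection{The affine flag variety.}
Let $I \subset G(\mk[[z]])$ be the preimage of $B$ under $z \mapsto 0$. The ind-variety $G(\mk((z)))/I$ is the disjoint union of the cells $C_w = IwI/I$ for $w \in \wh W$, and
\begin{equation} \label{eq:cells}
\ol{C_w} = \bigcup_{v \leq w} C_v;
\end{equation}
see \cite[Chapters VII and XIII]{Ku}, or \cite[\S 8]{PR} for general ground fields. Here the reflection $s_{\beta - \delta}$ is represented by $\exp(-zf_\beta) \exp(z^{-1} e_\beta) \exp(-zf_\beta)$.

\subsection{Strongly orthogonal sets.}
Let $S \subset \Phi$ be strongly orthogonal. Its elements are pairwise orthogonal, hence linearly independent, so $Te_S$ consists of all sums $\sum_{\beta \in S} c_\beta e_\beta$ with nonzero coefficients. Put
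$$
h_S = \sum_{\beta \in S} h_\beta, \qquad f_S = \sum_{\beta \in S} f_\beta, \qquad \sigma_S = \prod_{\beta \in S} s_\beta \in W, \qquad L(S) = \frac{\ell(\sigma_{\wh S}) + |S|}{2}.
$$
For $x \in V$ and $\gamma \in \Phi$, orthogonality gives
\begin{align}
\sigma_{\wh S}(x) &= x + \sum_{\beta \in S} \big(1 - \beta(x)\big) h_\beta = \sigma_S(x) + h_S, \label{eq:points} \\
\sigma_{\wh S}(\gamma) &= \sigma_S(\gamma) + \gamma(h_S)\, \delta. \label{eq:roots}
\end{align}

The groups $G_\beta$ with $\beta \in S$ commute with each other, so $e_S, h_S, f_S$ satisfy the $\mathfrak{sl}_2$-relations. Therefore $e_S$ is nilpotent, and its height is the largest eigenvalue of $\ad(h_S)$, namely $\|h_S\|$. We denote by $\calS$ the family of strongly orthogonal sets with $\|h_S\| \leq 2$, the empty set included. These are the sets occurring in Theorem \ref{thm:intro}. For $S \in \calS$ we have
\begin{equation} \label{eq:abs}
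\sum_{\beta \in S} |\eta(h_\beta)| \leq 2 \qquad \text{for all } \eta \in \Phi.
\end{equation}
Indeed, as in \cite[Proposition 4.1]{GMMP}, the sum is the value on $h_S$ of the root obtained from $\eta$ by applying the reflections $s_\beta$ with $\beta \in S$ and $\eta(h_\beta) < 0$.

By a \textit{descent} of $S$ we mean a root $\alpha \in \Delta$ with $\sigma_{\wh S}(\alpha) < 0$. The simple affine root $\delta - \theta$ is never counted as a descent.

\section{Strongly orthogonal sets and minimal parabolic subgroups} \label{sec:parabolic}

We begin with the easy implication, for which the argument is that of \cite{GMMP, GMP}.

\begin{proposition} \label{prop:easy}
If $R, S$ are strongly orthogonal and $e_R \in \ol{Be_S}$, then $\sigma_{\wh R} \leq \sigma_{\wh S}$.
\end{proposition}

\begin{proof}
The morphism $\varphi : \calN \to G(\mk((z)))/I$ given by $\varphi(e) = \exp(z^{-1}e)I$ is $B$-equivariant, because $B \subset I$. Since the groups $G_\beta$ with $\beta \in S$ commute, the product
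$$
\exp(-zf_S) \exp(z^{-1} e_S) \exp(-zf_S)
$$
represents $\sigma_{\wh S}$. Its outer factors lie in $I$, so $\varphi(Be_S) \subset C_{\sigma_{\wh S}}$. Likewise $\varphi(e_R) \in C_{\sigma_{\wh R}}$. Hence $C_{\sigma_{\wh R}}$ meets the closure of $C_{\sigma_{\wh S}}$, and \eqref{eq:cells} applies.
\end{proof}

Next we realize the operator $\pi_\alpha$ inside the orbits of $P_\alpha$.

\begin{lemma} \label{lem:lower}
For $S \in \calS$ and $\alpha \in \Delta$ there is $S_\alpha \in \calS$ such that
$$
e_{S_\alpha} \in P_\alpha e_S \qquad \text{and} \qquad \sigma_{\wh{S_\alpha}} = \pi_\alpha(\sigma_{\wh S}),
$$
and such that $L(S_\alpha) = L(S) - 1$ if $\alpha$ is a descent of $S$.
\end{lemma}

\begin{proof}
We follow the three cases of \eqref{eq:pi}. In the first take $S_\alpha = S$, and in the second take $S_\alpha = s_\alpha(S)$.

Suppose that $\sigma_{\wh S}(\alpha) = -\alpha$. By \eqref{eq:roots} this means that
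$$
\sum_{\beta \in S} \alpha(h_\beta) = 0 \qquad \text{and} \qquad \sum_{\beta \in S} \alpha(h_\beta)\, \beta = 2\alpha.
$$
In view of \eqref{eq:abs}, there are $\beta_1, \beta_2 \in S$ with $\alpha(h_{\beta_1}) = 1$ and $\alpha(h_{\beta_2}) = -1$, while $\alpha$ is orthogonal to $S_0 = S \setminus \{\beta_1, \beta_2\}$. Thus $\beta_1 = \beta_2 + 2\alpha$. Put $\gamma = s_{\beta_2}(\alpha) = \beta_2 + \alpha$. Two more applications of \eqref{eq:abs} give the following.
\begin{itemize}
\item[a)] The $\alpha$-string through $\beta_2$ is exactly $\beta_2, \gamma, \beta_1$, since for $\eta = \beta_2 + k\alpha$ the sum in \eqref{eq:abs} is $|k| + |2 - k|$. In particular $\gamma$ is orthogonal to $\alpha$.
\item[b)] If $\beta \in S_0$, none of $\beta \pm \alpha$ and $\beta \pm \gamma$ lies in $\Phi \cup \{0\}$, since for each of them the sum in \eqref{eq:abs} is 4.
\end{itemize}

By b), the set $S_\alpha = S_0 \cup \{\gamma\}$ is strongly orthogonal and $G_\alpha$ fixes $e_{S_0}$. By a), the $G_\alpha$-module $\gog_{\beta_1} \oplus \gog_\gamma \oplus \gog_{\beta_2}$ is the space of binary quadratic forms $\mk X^2 \oplus \mk XY \oplus \mk Y^2$. The form $e_{\beta_1} + e_{\beta_2}$ is nondegenerate, so $G_\alpha$ moves it to a nonzero multiple of $e_\gamma$. Hence $e_{S_\alpha} \in TG_\alpha e_S \subset P_\alpha e_S$, and in particular $S_\alpha \in \calS$.

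Finally $s_{\beta_1 - \delta}\, s_{\beta_2 - \delta} = s_\alpha\, s_{\gamma - \delta}$, because both sides are the orthogonal symmetry about the affine subspace $\{\beta_1 = \beta_2 = 1\} = \{\alpha = 0,\ \gamma = 1\}$. So $\sigma_{\wh{S_\alpha}} = s_\alpha \sigma_{\wh S}$, and both the length and the cardinality drop by one.
\end{proof}

The next proof uses the action of the Weyl group of an $\mathfrak{sl}_2$-triple on the zero weight space, a device also found in \cite{CFG}.

\begin{lemma} \label{lem:stable}
If $\alpha$ is a descent of $S \in \calS$, then $\ol{Be_S}$ is $P_\alpha$-stable and $\dim Be_{S_\alpha} = \dim Be_S - 1$.
\end{lemma}

\begin{proof}
We claim that $[f_\alpha, e_S] \in [\gob, e_S]$. By \eqref{eq:roots}, either $\alpha(h_S) < 0$, or else $\alpha(h_S) = 0$ and $\sigma_S(\alpha) < 0$. In the first case $[f_\alpha, e_S]$ has $h_S$-weight at least 3, so it is zero.

In the second case, decompose $\gog$ into irreducible modules for $\{e_S, h_S, f_S\}$. They have dimension at most 3. As $f_\alpha$ has weight zero, we can write $f_\alpha = u + u'$, with $u$ invariant and $u'$ of weight zero in the sum of the three-dimensional modules. The element $n = \exp(-f_S)\exp(e_S)\exp(-f_S)$, which represents $\sigma_S$, fixes $u$ and sends $u'$ to $-u'$. So $f_\alpha + nf_\alpha = 2u$ commutes with $e_S$. Since $nf_\alpha \in \gog_{-\sigma_S(\alpha)} \subset \gob$, the claim follows.

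By the claim, $Be_S$ has the same dimension as the irreducible variety $P_\alpha e_S$, so $\ol{Be_S} = \ol{P_\alpha e_S}$. This set contains $Be_{S_\alpha}$. As $\sigma_{\wh{S_\alpha}} < \sigma_{\wh S}$, Proposition \ref{prop:easy} shows that $Be_{S_\alpha}$ is not dense in it. On the other hand, every $B$-orbit in $P_\alpha e_S$ has codimension at most $\dim P_\alpha/B = 1$.
\end{proof}

\section{Strongly orthogonal sets without descents} \label{sec:base}

In this section $S \in \calS$ has no descents, and $\sigma = \sigma_{\wh S}$. Choose any $q \in A$ and set
$$
x = \frac{q + \sigma(q)}{2}, \qquad\qquad \goi = \bigoplus_{\gamma \in \Phi,\ \gamma(x) \geq 1} \gog_\gamma.
$$

\begin{lemma} \label{lem:midpoint}
The point $x$ has the following properties:
\begin{itemize}
\item[i)] $\beta(x) = 1$ for all $\beta \in S$;
\item[ii)] $0 < \gamma(x) < 2$ for all $\gamma \in \Phi^+$, that is, $x/2 \in A$;
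\item[iii)] if $\gamma \in \Phi$ and $\gamma(x) \geq 1$, then $\gamma(h_S) > 0$.
\end{itemize}
\end{lemma}

\begin{proof}
The affine involution $\sigma$ fixes $x$, so i) follows from \eqref{eq:points}. For $\alpha \in \Delta$ the affine roots $\alpha$ and $\sigma(\alpha)$ are both positive, so $2\alpha(x) = \alpha(q) + \sigma(\alpha)(q) > 0$. This gives the lower bound in ii). Again by \eqref{eq:points},
$$
\|x - \tfrac12 h_S\| = \tfrac12 \|q + \sigma_S(q)\| \leq \|q\| < 1.
$$
This gives iii) and, since $\|h_S\| \leq 2$, the upper bound in ii).
\end{proof}

\begin{proposition} \label{prop:base}
For $S$ and $\goi$ as above:
\begin{itemize}
\item[i)] $\ol{Be_S} = \goi$;
\item[ii)] $\ell(\sigma) = 2\dim \goi - |S|$;
\item[iii)] if $R$ is strongly orthogonal and $\sigma_{\wh R} \leq \sigma$, then $e_R \in \goi$.
\end{itemize}
\end{proposition}

\begin{proof}
i) Grade $\gog = \bigoplus_{c \in \mathbb R} \gog^c$ by placing $\got$ in degree 0 and $\gog_\gamma$ in degree $\gamma(x)$. By Lemma \ref{lem:midpoint} i) and ii),
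$$
e_S \in \gog^1, \qquad \got = \gog^0, \qquad \gob = \bigoplus_{c \geq 0} \gog^c, \qquad \goi = \bigoplus_{c \geq 1} \gog^c.
$$
Thus $\goi$ is $B$-stable and contains $Be_S$. By Lemma \ref{lem:midpoint} iii), $\goi$ is spanned by vectors of positive $h_S$-weight, and by $\mathfrak{sl}_2$-theory these lie in the image of $\ad(e_S)$. As $\ad(e_S)$ is homogeneous of degree 1, we obtain
\begin{equation} \label{eq:onto}
[\gog^{c-1}, e_S] = \gog^c \qquad \text{for all } c \geq 1.
\end{equation}
Hence $[\gob, e_S] = \goi$, and $Be_S$ is dense in $\goi$.

ii) By (W1), $\ell(\sigma)$ is the number of root hyperplanes meeting the segment $[q, \sigma(q)]$. None of them contains $q$, so each meets the segment only once. By Lemma \ref{lem:midpoint} ii), those meeting $[q, x]$ are the hyperplanes $\{\gamma = 1\}$ with $\gamma(x) \geq 1$, and there are $\dim \goi$ of them. Applying $\sigma$, we see that the same number meet $[x, \sigma(q)]$. The hyperplanes counted twice are those through $x$, and their number is $\dim \gog^1$. By \eqref{eq:onto} this equals $\dim\, [\got, e_S] = |S|$.

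iii) The point $p = x/2$ lies in $A$, and $\sigma(p) - p = \frac12 h_S$ by \eqref{eq:points} and Lemma \ref{lem:midpoint} i). Let $\gamma \in R$. Formula \eqref{eq:points} for $R$ and Lemma \ref{lem:displacement} give
$$
2 - \gamma(x) = \gamma\big(\sigma_{\wh R}(p) - p\big) \leq \|\sigma_{\wh R}(p) - p\| \leq \|\sigma(p) - p\| = \tfrac12 \|h_S\| \leq 1.
$$
So $\gamma(x) \geq 1$ for every $\gamma \in R$.
\end{proof}

\section{The Bruhat order and the dimension formula.} \label{sec:order}

\begin{theorem} \label{thm:main}
Let $R, S \in \calS$. Then $\dim Be_S = L(S)$, and $Be_R \subset \ol{Be_S}$ if and only if $\sigma_{\wh R} \leq \sigma_{\wh S}$.
\end{theorem}

\begin{proof}
The ``only if'' part is Proposition \ref{prop:easy}. We prove the rest by induction on $\ell(\sigma_{\wh S})$, for all $R$ at once. If $S$ has no descents, Proposition \ref{prop:base} gives both assertions.

Otherwise let $\alpha$ be a descent of $S$, and take $R_\alpha, S_\alpha \in \calS$ as in Lemma \ref{lem:lower}. The inductive hypothesis applies to $S_\alpha$, so Lemmas \ref{lem:lower} and \ref{lem:stable} yield
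$$
\dim Be_S = \dim Be_{S_\alpha} + 1 = L(S_\alpha) + 1 = L(S).
$$
Suppose that $\sigma_{\wh R} \leq \sigma_{\wh S}$. Applying $\pi_\alpha$ gives $\sigma_{\wh{R_\alpha}} \leq \sigma_{\wh{S_\alpha}}$, so $e_{R_\alpha} \in \ol{Be_{S_\alpha}}$ by induction. The closed set $\ol{Be_S}$ is $P_\alpha$-stable by Lemma \ref{lem:stable}. It therefore contains $e_{S_\alpha}$, then $e_{R_\alpha}$, and finally $P_\alpha e_{R_\alpha} \supset Be_R$.
\end{proof}

\begin{remark}
The introduction of \cite{GMP} suggests that Theorem \ref{thm:intro} might extend to height 3. With the statement unchanged, both assertions fail there. Let $G$ be of type $G_2$, with short simple root $\alpha_1$ and long simple root $\alpha_2$, and put $\alpha_0 = \delta - \theta$, $s_i = s_{\alpha_i}$ and $\eta = 2\alpha_1 + \alpha_2$. Take $R = \{-\theta\}$ and $S = \{-\eta\}$, so that $\height(e_R) = 2$ and $\height(e_S) = 3$.

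For $\beta = \theta$ and for $\beta = \eta$, exactly five positive roots $\gamma$ satisfy $\gamma - \beta \in \Phi \cup \{0\}$, so $\dim\, [\gob, e_{-\beta}] = 6$. Thus $Be_R$ and $Be_S$ are distinct orbits of dimension 6, and neither lies in the closure of the other.

On the other hand, (W1) and \eqref{eq:points} give $\ell(\sigma_{\wh S}) = \sum_{\gamma \in \Phi^+} \gamma(h_\eta) + \ell(s_\eta) = 10 + 5$, so $L(S) = 8$. Since $\delta + \eta = s_\eta s_0 s_2(\alpha_1)$ and $\delta + \theta = s_\theta(\alpha_0)$, we have
\begin{align*}
\sigma_{\wh S} &= (s_1 s_2 s_1 s_2 s_1)(s_0 s_2 s_1 s_2 s_0)(s_1 s_2 s_1 s_2 s_1), \\
\sigma_{\wh R} &= (s_2 s_1 s_2 s_1 s_2)\, s_0\, (s_2 s_1 s_2 s_1 s_2) = (s_2 s_1 s_2 s_1)(s_0 s_2 s_0)(s_1 s_2 s_1 s_2).
\end{align*}
The first word has 15 letters, so it is reduced, and the last is a subword of it. Hence $\sigma_{\wh R} \leq \sigma_{\wh S}$.
\end{remark}

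\end{document}
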